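# Robbins' constant exceeds 9/4, and a sharp form of history dependence for rank-dependent losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin proved that memoryless rules remain strictly suboptimal in the Poisson limit of the full-information secretary problem, provided the risk is finite. We sharpen this theorem in three ways. For Robbins' problem we bound the gain from using the history by proving that the limiting expected rank exceeds 9/4. The best previous lower bound was 1.908. For a general loss $q$ we show that the risk is finite exactly when $\sum r^{-2}\log^+q(r)<\infty$. For every unbounded loss with finite risk, we extend strict suboptimality to much larger classes of history-dependent rules.

## 1. Introduction

Let $\Pi$ be a unit-rate Poisson process on $[0,1)\times(0,\infty)$. An atom $(t,x)$ is an observation of value $x$ arriving at time $t$. Its *final rank* is one plus the number of atoms of smaller value. Its *initial rank* is defined in the same way, counting only earlier atoms.

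A stopping rule $\tau$ selects an atom on arrival. Write $X_\tau$, $I_\tau$, $R_\tau$ for its value, initial rank and final rank. The loss is $q(R_\tau)$, where $q\ge0$ is nondecreasing and nonconstant. Making no selection ($\tau=1$) costs $\sup q$.

For a class $\mathcal C$ of rules put $V(\mathcal C)=\inf_{\tau\in\mathcal C}\mathbb E\,q(R_\tau)$. Let $\mathcal F$ be the class of all rules and $\mathcal R$ the class of rules that observe only initial ranks. Let $\mathcal M$ be the class of *memoryless* rules, which select the first atom below a deterministic nondecreasing curve.

Robbins' problem is the case $q(r)=r$. Its constant $v$ is the limit, as $n\to\infty$, of the minimal expected rank for $n$ i.i.d. uniform observations.

### Previous results

Gnedin [7] showed that $v=V(\mathcal F)$ for $q(r)=r$. His main theorem, which answers a question of Bruss [3], is
$$V(\mathcal F)<\infty\quad\Longrightarrow\quad V(\mathcal F)<V(\mathcal M),$$
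under the assumption $\limsup q(r+1)/q(r)<\infty$.

For Robbins' problem, Bruss and Ferguson [4] obtained $v\ge1.908$ in 1993 by solving truncated problems numerically. This is still the lower bound quoted in the 2026 papers [2, 9]; see [8] for recent work on the truncated problems. Assaf and Samuel-Cahn [1] proved $v>1.85$ and $2.295<V(\mathcal M)<2.327$. Meier and Sögner [10] report a rule with expected rank $2.32614$.

On finiteness, Gianini and Samuels [6] showed that $V(\mathcal R)=\infty$ unless
$$\sum_{r\ge1}\frac{\log^+q(r)}{r^2}<\infty. \tag{C}$$
Gnedin showed that $V(\mathcal M)<\infty$ if $q(r)=O(\exp r^\beta)$ with $\beta<1$. He also showed that $V(\mathcal F)=\infty$ if $\mathbb E\,q(1+N)=\infty$ for some Poisson variable $N$. He left open whether $V(\mathcal M)<\infty=V(\mathcal R)$ is possible, and whether $V(\mathcal R)$ is finite for $q(r)=\exp r^\beta$.

### New results

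**Theorem 1.** *In Robbins' problem, $v>9/4$. Consequently $0<V(\mathcal M)-V(\mathcal F)<0.077$.*

This removes more than 80% of the interval previously known to contain $v$. To my knowledge even $v\ge2$ was open. The proof can be checked by hand. We do not improve the upper bound, and the exact value of $v$ remains unknown.

**Theorem 2.** *For every loss $q$, the values $V(\mathcal F)$, $V(\mathcal M)$, $V(\mathcal R)$ are all finite if (C) holds, and all infinite otherwise.*

This answers both of Gnedin's questions above.

Now fix an integer $k\ge0$ and a finite nondecreasing function $K$ with $K(x)\ge x$. The *view* at an atom $(t,x)$ consists of the atom itself, all earlier atoms of value at most $K(x)$, and the $k$ lowest earlier atoms above $K(x)$. Let $\mathcal W(K,k)$ be the class of rules that select the first atom whose view lies in a prescribed measurable set.

This class contains $\mathcal M$. It also contains every rule that decides from the time, the value, the initial rank and the $k$ best previous observations.

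**Theorem 3.** *If $q$ is unbounded and satisfies (C), then $V(\mathcal F)<V(\mathcal W(K,k))$ for all $K$ and $k$.*

Bounded losses are covered by Gnedin's theorem. Hence, with no regularity assumption on $q$,
$$V(\mathcal F)<V(\mathcal M)\quad\text{if and only if (C) holds.}$$

## 2. Notation and quoted facts

Write $\bar t=1-t$. For a locally finite point measure $\mu$ on $(0,\infty)$, let $\lambda\circ\mu$ be the configuration obtained by multiplying every point by $\lambda$. Put
$$w(\mu)=\inf_\tau\mathbb E\,q\big(R_\tau+\mu(0,X_\tau)\big).$$
Adding points to $\mu$, or moving them down, cannot decrease $w$. We use the following facts from [7], numbered as in the arXiv version.

**(F1)** If all atoms up to time $t$ have been rejected and their values form $\mu$, the minimal conditional risk of continuing is $w(\bar t\circ\mu)$. (Lemma 5.)

**(F2)** For $q(r)=r$ we have $V(\mathcal F)=v$. It is optimal to select the first atom $(t,x)$ such that
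$$1+\bar t x+\mu(0,x)<w\big(\bar t\circ(\mu+\delta_x)\big), \tag{1}$$
where $\mu$ is the configuration of earlier values. (Proposition 10 and Section 4, with the rescaling of Lemma 5 written out.)

**(F3)** The memoryless rule with threshold $2/\bar t$ has expected rank $7/3$. (Section 3.)

**(F4)** The atoms of initial ranks $i=1,2,\dots$ arrive according to independent Poisson processes of intensity $dt/t$. (Section 2.)

## 3. Proof of Theorem 1

In this section $q(r)=r$. We write the risk as an integral over value levels $x$. At each level the gain from adapting to the history is bounded in terms of the variance of one random variable $Z(x)$. An exact identity then cancels these variances.

### 3.1 The threshold process

Every rule selects an atom below $y$ with probability at most $1-e^{-y}$. The rule in (F3) satisfies $\mathbb P(X_\tau>y)\le4/y^2$. Therefore
$$v+\sum_{y\in\mu}e^{-y}\ \le\ w(\mu)\ \le\ \frac73+\sum_{y\in\mu}\min(1,4y^{-2}). \tag{2}$$

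Following [7], we extend the optimal threshold beyond the stopping time. Scan the atoms in time order. *Delete* an atom if it satisfies (1), with $\mu$ the configuration retained so far, and *retain* it otherwise. Let $H_t$ be the supremum of the $x$ satisfying (1) at time $t$.

By (2), on each interval $[0,t_0]$ with $t_0<1$ these thresholds have an a.s. finite upper bound, whichever atoms are retained. So only finitely many atoms can be deleted there, and the construction is well defined. The optimal rule $\tau$ selects the first deleted atom.

The left side of (1) increases with $x$ and the right side does not. Thus the deleted atoms are a.s. those in $D=\{(t,x):x<H_t\}$.

The process $H$ is nondecreasing (compare [5, 7]). Indeed, suppose (1) holds at $(t,x)$. It remains true at later times as long as no atom below $x$ is retained. While it is true, every atom below $x$ is deleted.

Let $\mathcal G$ be the $\sigma$-field generated by the retained atoms. Then $H$ is $\mathcal G$-measurable, and:

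*Given $\mathcal G$, the deleted atoms form a unit-rate Poisson process on $D$.*

To see this, let $\Pi'$ be an independent copy of $\Pi$. Since $D$ is predictable, $\Pi|_{D^c}+\Pi'|_D$ has compensator $dt\,dx$. By Watanabe's characterisation it is a unit-rate Poisson process. Our construction applied to it retains $\Pi|_{D^c}$ and deletes $\Pi'|_D$. So $(\Pi|_{D^c},\Pi|_D)$ has the law of $(\Pi|_{D^c},\Pi'|_D)$, which proves the claim.

Let $N(x)$ and $J(x)$ be the number and the sum of the retained values not exceeding $x$. Define
$$T(x)=\mathrm{Leb}\{t:H_t\le x\},\qquad F(x)=\int_0^1H_t\mathbf 1(H_t\le x)\,dt,\qquad u(x)=e^{-F(x)},$$
$$Z(x)=J(x)+\int_0^xy\,(1-T(y))\,dy.$$
Then $u(x)=\mathbb P(H_\tau>x\mid\mathcal G)$.

Let $\bar Z(x)$ be the sum of *all* values not exceeding $x$. It has mean $x^2/2$ and variance $x^3/3$. Given $\mathcal G$, it has mean $Z(x)$ and variance $\int_0^xy^2(1-T(y))\,dy$. Hence
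$$\mathbb EZ(x)=\frac{x^2}2,\qquad \operatorname{Var}Z(x)=\mathbb E\int_0^1\frac{(x^3-H_t^3)_+}{3}\,dt. \tag{3}$$

Mecke's formula and Jensen's inequality give
$$1\ge\mathbb P(\bar Z(x)>0)=\int_0^xy\,\mathbb E\frac1{\bar Z(x)+y}\,dy\ \ge\ \frac{x^2}2\,\mathbb E\frac1{\bar Z(x)+2x/3}.$$
By the conditional Jensen inequality,
$$\mathbb E\frac1{Z(x)+2x/3}\le\frac2{x^2}. \tag{4}$$

### 3.2 A pathwise lower bound for $Z$

**Lemma 4.** *Let $a>0$ and $\theta>1$ satisfy $a-e^{-a}\le v-1$ and $a(\log\theta-1+1/\theta)\le1$. Then $H_0\ge a$, so that $Z(x)=x^2/2$ for $x<a$. Moreover,*
$$\frac{Z(x)}x\ge\min\Big\{a-\frac a\theta,\ a-\frac{a^2}{2x}\Big\}\qquad(x\ge a).$$

*Proof.* If $x>H_t$, then (1) fails. By (2),
$$\bar tx+\sum_{y\in\mu,\ y<x}(1-e^{-\bar ty})\ge v-1+e^{-\bar tx}.$$
At $t=0$ the sum is empty, which gives $H_0\ge a$.

In general, put $\xi=\bar t(x+J(x))$. Since $1-e^{-z}\le z$, we get $\xi-e^{-\xi}\ge v-1$, so $\xi\ge a$. Therefore
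$$1-T(x)\ge\frac a{x+J(x)}\qquad\text{for a.e. }x\ge a.$$

Fix $x\ge a$. If $J(x)=0$, integration gives $Z(x)\ge ax-a^2/2$.

Otherwise $J(x)\ge a$, because retained values are at least $H_0$. Then $1-T(y)\ge a/(y+J(x))$ for a.e. $y\le x$, including $y<a$, where $T(y)=0$. With $j=J(x)/x$, integration gives
$$Z(x)/x\ge j+a-aj\log(1+1/j).$$
The inequality $\log z\le\log\theta-1+z/\theta$ shows that the right side is at least $a-a/\theta$. ∎

Since $v\ge1$, the lemma applies with $(a,\theta)=(0.56,10)$. Once we know $v\ge2.16$, it also applies with $(a,\theta)=(1.4,4.4)$.

### 3.3 The risk as an integral over levels

**Lemma 5.** *We have*
$$v\ \ge\ \frac49-2+\int_0^\infty\mathbb E\Big[uZ-\frac23x\,(u-u^{3/2})+2F\Big]\frac{dx}{x^2}, \tag{5}$$
*where $u,Z,F$ are evaluated at $x$.*

*Proof.* Put $A_t=\int_0^tH_r\,dr$. The optimal rule stops a.s., so $A_1=\infty$. Given $\mathcal G$, the selected atom has density $e^{-A_t}$ on $D$. Since $H$ is nondecreasing,
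$$\mathbb E[R_\tau\mid\mathcal G]=1+\int_0^1e^{-A_t}\int_0^{H_t}\big(\bar tx+N(x)\big)\,dx\,dt.$$

Let $\phi(x)=N(x)+\int_0^1\min(x,H_r)\,dr$. Then $Z(x)=\int_{(0,x]}y\,d\phi(y)$, and Fubini's theorem gives
$$\frac1h\int_0^h\phi(x)\,dx=\int_0^hZ(x)\,\frac{dx}{x^2}.$$
For $x<H_t$ we have $\phi(x)=N(x)+\bar tx+\int_0^t\min(x,H_r)\,dr$. Hence
$$\int_0^{H_t}\big(\bar tx+N(x)\big)\,dx=H_t\int_0^{H_t}Z(x)\frac{dx}{x^2}-H_tA_t+\frac12\int_0^tH_r^2\,dr.$$
Using $\int_0^1e^{-A_t}H_tA_t\,dt=1$, we obtain the identity
$$\mathbb E[R_\tau\mid\mathcal G]=\int_0^\infty uZ\,\frac{dx}{x^2}+B,\qquad B=\frac12\iint_{r<t}H_r^2e^{-A_t}\,dr\,dt. \tag{6}$$

Define $\eta$ by $\eta(A_t)=H_t$. Then
$$B=\frac12\iint_{0<\alpha<\beta}\frac{\eta(\alpha)}{\eta(\beta)}\,e^{-\beta}\,d\alpha\,d\beta.$$
From $e^z\ge1+z$,
$$\frac{\eta(\alpha)}{\eta(\beta)}\ge e^{-(\beta-\alpha)/2}\Big(1+\frac{\beta-\alpha}2-\int_{\eta(\alpha)}^{\eta(\beta)}\frac{dx}x\Big).$$
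Up to null sets, $\eta(\alpha)\le x<\eta(\beta)$ means $\alpha<F(x)<\beta$. Therefore
$$B\ge\frac49-\frac12\int_0^\infty\frac{dx}x\int_0^{F(x)}e^{\alpha/2}d\alpha\int_{F(x)}^\infty e^{-3\beta/2}d\beta=\frac49-\frac23\int_0^\infty(u-u^{3/2})\frac{dx}x. \tag{7}$$

The last integral has finite expectation. Indeed, by Lemma 4, $u=1$ below $0.56$ and $Z(x)/x$ is bounded away from zero above $0.56$. So that integral is at most a constant times the first integral in (6).

Finally, since $H>0$,
$$\int_0^\infty F(x)\frac{dx}{x^2}=\int_0^1H_t\cdot\frac1{H_t}\,dt=1.$$
Combining this with (6) and (7) proves (5). ∎

### 3.4 Cancelling the variance

Fix $\gamma\in\{1,2/3\}$ and write $s=s(x)=\min(1,2/x)$. Put $\nu(h)=0$ for $h\ge12$, and
$$\nu(h)=\frac\gamma3\int_h^{12}s(x)^2\Big(1+\frac{2h^3}{x^3}\Big)dx\qquad(0<h<12).$$
Explicitly,
$$\frac{\nu(x)}\gamma=\begin{cases}\dfrac{11}9-\dfrac{x^3}{24}-\dfrac{x^3}{31104},&0<x\le2,\\[2mm] n(s):=s-\dfrac19-\dfrac1{3888s^3},&2\le x\le12.\end{cases}$$

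This function is chosen so that, for $0<h\le12$,
$$\frac h2\int_h^{12}\nu(x)\frac{dx}{x^2}=\int_h^{12}\frac{\gamma s^2}{2x}\cdot\frac{x^3-h^3}3\,\frac{dx}{x^2}.$$
To check this, divide by $h$ and differentiate; both sides vanish at $h=12$. Substituting $h=H_t$, integrating in $t$ and using (3) gives
$$\int_0^{12}\frac\nu2\,\mathbb EF\,\frac{dx}{x^2}=\int_0^{12}\frac{\gamma s^2}{2x}\operatorname{Var}Z\,\frac{dx}{x^2}. \tag{8}$$

The bracket in (5) equals $f_x(\sqrt u)+\nu F/2$, where
$$f_x(\psi)=\Big(Z-\frac23x\Big)\psi^2+\frac23x\psi^3-(4-\nu)\log\psi.$$
Let $\psi$ minimise $f_x$ on $(0,1]$, and put $y=s+2\psi$. For every $r>0$, Jensen's inequality gives
$$r-1-\log r=(r-1)^2\int_0^1\frac{z\,dz}{1+z(r-1)}\ge\frac{3(r-1)^2}{2(1+2r)}.$$
Expanding $f_x$ about $s$ and taking $r=\psi/s$, we obtain
$$\min f_x\ge f_x(s)+f_x'(s)(\psi-s)+\Gamma\,(\psi-s)^2, \tag{9}$$
where
$$\frac\Gamma x=\frac Zx-\frac23+s+\frac y3+\frac{3(4-\nu)}{2xsy}. \tag{10}$$
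By the AM–GM inequality,
$$\frac\Gamma x\ge\frac Zx-\frac23+s+\sqrt{\frac{2(4-\nu)}{xs}}. \tag{11}$$

Also $f_x'(s)=g(x)+2s(Z-x^2/2)$, where
$$g(x)=\begin{cases}x^2+\frac23x-4+\nu,&x\le2,\\ 4s-\frac83+\nu/s,&x\ge2.\end{cases}$$

**Lemma 6.** *Suppose that*
$$\Gamma\ge2x/\gamma\quad\text{a.s., for all }x\le12. \tag{12}$$
*Then $v>2.19$ if $\gamma=1$, and $v>9/4$ if $\gamma=2/3$.*

*Proof.* For $2\le x\le12$, completing the square in (9) gives
$$\mathbb E\min f_x\ge\mathbb Ef_x(s)-\frac{\gamma g^2}{8x}-\frac{\gamma s^2}{2x}\operatorname{Var}Z.$$
For $x\le2$ the same holds with $g_+$ in place of $g$, because $\psi-s\le0$. When these bounds are inserted in (5), the variance terms cancel against the terms $\nu F/2$, by (8).

For $x\ge12$, put $m=x^2/2$, $b=2x/3$ and $d=2x/3-2$. Then $f_x'(s)=2s(Z-m-d)$, and (11) gives $\Gamma\ge Z+b$. By (9), (3) and (4),
$$\begin{aligned}\mathbb Ef_x(s)-\mathbb E\min f_x&\le s^2\,\mathbb E\frac{(Z-m-d)^2}{Z+b}\\&\le s^2\Big(m+b-2(m+b+d)+\frac{(m+b+d)^2}m\Big)\\&=\frac43s+2s^2\Big(\frac43-s\Big)^2.\end{aligned}$$

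We have $\mathbb Ef_x(s)=x^2/2$ for $x\le2$. For $x\ge2$,
$$\mathbb Ef_x(s)=2-\tfrac43s+\tfrac43s^2-(4-\nu)\log s,\qquad dx/x^2=|ds|/2.$$
Thus (5) becomes
$$v\ge\frac73-L_1-L_2-L_3-L_4,$$
where
$$L_1=\frac\gamma2\int_{1/6}^1n(s)\log\frac1s\,ds,\qquad L_2=\frac\gamma{32}\int_{1/6}^1s\Big(4s-\frac83+\frac{\gamma n(s)}s\Big)^2ds,$$
$$L_3=\frac\gamma8\int_0^2\frac{g_+^2}{x^3}\,dx,\qquad L_4=\int_0^{1/6}\Big[\frac23s+s^2\Big(\frac43-s\Big)^2\Big]ds.$$

Elementary integration gives
$$L_1=\frac{2375}{31104}\gamma,\qquad L_2=\frac\gamma{32}\Big(\frac{365}{972}+\frac{100}{729}\gamma+I\gamma^2\Big),\qquad L_4=\frac1{108}+\frac2{729}-\frac1{1944}+\frac1{38880},$$
with
$$I=\int_{1/6}^1\frac{n(s)^2}s\,ds=\frac{35}{72}-\frac5{27}+\frac{\log6}{81}-\frac{515}{104976}+\frac{46655}{6\cdot3888^2}<0.31866.$$

For $L_3$, note that on $[0,2]$
$$g\le\hat g:=x^2+\tfrac23x-4+\gamma\big(\tfrac{11}9-\tfrac{x^3}{24}\big),$$
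and $\hat g$ is increasing and convex there. We bound it by a chord.

- For $\gamma=1$, we have $\hat g(4/3)<0$ and $\hat g(2)=20/9$. So $g_+\le\frac{10}3(x-\frac43)_+$, and $L_3\le\frac{25}{18}\big(\log\frac32-\frac7{18}\big)$.
- For $\gamma=2/3$, we have $\hat g(3/2)<0$ and $\hat g(2)=52/27$. So $g_+\le\frac{104}{27}(x-\frac32)_+$, and $L_3\le\frac1{12}\big(\frac{104}{27}\big)^2\big(\log\frac43-\frac9{32}\big)$.

Rounding every entry upwards gives these upper bounds:

| $\gamma$ | $L_1$ | $L_2$ | $L_3$ | $L_4$ | Sum |
|---|---|---|---|---|---|
| $1$ | 0.07636 | 0.02599 | 0.02303 | 0.01152 | 0.13690 |
| $2/3$ | 0.05091 | 0.01268 | 0.00796 | 0.01152 | 0.08307 |

Since $7/3-0.13690>2.19$ and $0.08307<1/12$, the lemma follows. ∎

### 3.5 Verification of (12)

**First pass: $\gamma=1$.** We need $\Gamma/x\ge2$.

For $x\le2$ we have $\nu\le11/9$, so (11) gives $\Gamma/x\ge\frac13+\frac53=2$.

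For $2\le x\le12$, Lemma 4 with $(a,\theta)=(0.56,10)$ gives
$$Z/x\ge\min(0.5,\ 0.56-0.0784s).$$
Since $n(1/6)=0$ and $n'\le2$, we have $\nu\le2(s-1/6)$. Using $\sqrt{4-\nu}\ge2-\nu/3$ in (11), and $s\ge1/6$,
$$\frac\Gamma x\ge\frac Zx+\frac{13}9+\frac s3\ge2.$$
Lemma 6 now gives $v>2.19$.

**Second pass: $\gamma=2/3$.** We need $\Gamma/x\ge3$. We may now use Lemma 4 with $(a,\theta)=(1.4,4.4)$.

*Case $x\le2$.* Lemma 4 gives $Z/x\ge x/2-0.09$, and $2(4-\nu)\ge6.37$. By (11) and AM–GM,
$$\frac\Gamma x\ge\frac13-0.09+\frac x2+\sqrt{\frac{6.37}x}\ge\frac13-0.09+3\Big(\frac{6.37}8\Big)^{1/3}>3.$$

In the two remaining cases $2\le x\le12$, and
$$Z/x\ge\min(1.08,\ 1.4-0.49s),\qquad 4-\nu\ge\frac{110}{27}-\frac23s. \tag{13}$$

*Case $3/4\le s\le1$.* By (11) and (13),
$$\frac\Gamma x\ge\frac{11}{15}+0.51s+\sqrt{\frac{110}{27}-\frac23s}.$$
The right side increases on this interval and exceeds $3.006$ at $s=3/4$.

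*Case $1/6\le s\le3/4$.* Here $Z\ge x$. The minimiser satisfies $\psi f_x'(\psi)\le0$, which gives $\psi^3+\psi^2/3\le s$.

The convex function $\psi^3+\psi^2/3$ is at least $2\psi-0.9$ for $\psi\ge0$, since its tangent at $5/7$ has slope greater than $2$ and intercept greater than $-0.9$. Hence
$$y\le y_0:=2s+0.9\le2.4.$$
The function $y/3+(55/18-s/2)/y$ decreases for $y\in(0,2.4]$. So (10) and (13), with $s=y_0/2-0.45$, give
$$\frac\Gamma x\ge\min(1.08,\ 1.6205-0.245y_0)-\frac{41}{30}+\frac56y_0+\frac{3.28}{y_0}.$$
By AM–GM, the two branches are bounded below by
$$1.08-\tfrac{41}{30}+2\sqrt{\tfrac56\cdot3.28}>3.01,\qquad 1.6205-\tfrac{41}{30}+2\sqrt{(\tfrac56-0.245)\cdot3.28}>3.03.$$

Thus (12) holds with $\gamma=2/3$, and $v>9/4$. The bounds on $V(\mathcal M)-V(\mathcal F)$ follow from Gnedin's theorem and from $V(\mathcal M)<2.327$ [1]. ∎

## 4. Proof of Theorem 2

The bounded case is trivial, so let $q$ be unbounded. By adding a constant we may assume $q\ge1$. Extend $q$ to positive reals by $q(x)=q(\lceil x\rceil)$. We use the fact that a nondecreasing $g\ge0$ with $\int_1^\infty g(x)x^{-2}dx<\infty$ satisfies $g(x)=o(x)$.

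**Necessity of (C).** Suppose $\mathbb E\,q(R_\tau)<\infty$ for some $\tau\in\mathcal F$. Then $\tau<1$ a.s., and $\tau$ has a continuous law. For $j\ge0$ choose $t_j$ with $\mathbb P(\tau>t_j)=2^{-j}$. Put $\Delta_j=t_{j+1}-t_j$ and $G(x)=\mathbb P(X_\tau>x)$.

The event $\{\tau>t_j\}$ is independent of the later atoms, so
$$2^{-j-1}=\mathbb P(t_j<\tau\le t_{j+1})\le G(x)+2^{-j}x\Delta_j.$$
At $x_j=1/(4\Delta_j)$ this gives $G(x_j)\ge2^{-j-2}$. Therefore
$$\log_2\frac1{G(x)}\le2+\#\{j:x_j<x\},$$
and
$$\int_1^\infty\log_2\frac1{G(x)}\,\frac{dx}{x^2}\le2+4\sum_j\Delta_j\le6. \tag{14}$$
In particular $G(x)=e^{-o(x)}$.

Now $G(2r)\le\mathbb P(R_\tau\ge r)+\mathbb P(\mathrm{Poisson}(2r)<r)$, and the last term is exponentially small. Hence $\mathbb P(R_\tau\ge r)\ge G(2r)/2$ for large $r$. Markov's inequality gives $q(r)\le2\,\mathbb E\,q(R_\tau)/G(2r)$, and (14) implies (C).

**Sufficiency of (C).** For large $j$, let $a_j$ be the largest positive integer $a$ with $q(4a)\le e^j$. Then
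$$\sum_j\frac1{a_j+1}\le\sum_j\sum_{a>a_j}\frac1{a^2}\le\sum_a\frac{\log q(4a)}{a^2}<\infty.$$
Put $t_j=1-\sum_{i\ge j}2/a_i$, and choose $j_0$ with $t_{j_0}\ge1/2$.

Let $Y$ denote either the value or the initial rank. Consider the rule that rejects everything before $t_{j_0}$ and, during $[t_j,t_{j+1})$ for $j\ge j_0$, accepts an atom if $Y\le a_j$. It belongs to $\mathcal M$ in the first case and to $\mathcal R$ in the second.

In both cases, using (F4) for the second, $\mathbb P(\tau\ge t_j)\le e^{-2(j-j_0)}$. So $\tau<1$ a.s., and
$$\mathbb E\,q(4Y_\tau)\le\sum_{j\ge j_0}e^{j-2(j-j_0)}<\infty.$$

Let $D_r$ be the event that the $r$th lowest atom has value below $r/4$, or that fewer than $r/4$ of the $r-1$ lower atoms arrive before time $1/2$. If $R_\tau=r>4Y_\tau$, then $D_r$ occurs. Chernoff's bounds show that $\mathbb P(D_r)$ is exponentially small, while (C) gives $q(r)=e^{o(r)}$. Thus
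$$\mathbb E\,q(R_\tau)\le\mathbb E\,q(4Y_\tau)+\sum_rq(r)\mathbb P(D_r)<\infty.\qquad∎$$

## 5. Proof of Theorem 3

As in [4, Section 5] and [7], we make continuation expensive by placing many earlier atoms above the current one. We must also hide these atoms from the view, ensure that rejecting them was correct, and obtain a gap that is uniform over the class.

Let $Q(\xi)=\mathbb E\,q(1+\mathrm{Poisson}(\xi))$. This function is finite by (C), and it increases to infinity. Accepting an atom $(t,x)$ with $t\le1/2$ has conditional cost at least $Q(x/2)$. If the atom is the lowest so far, the cost is at most $Q(x)$.

Let $\beta_\varepsilon$ be the configuration of values that arrive by time $\varepsilon$.

**Lemma 7.** *For every $A\ge1$ there is $\varepsilon(A)\in(0,1/2]$ such that, if $w(\mu)\le A$ and $0<\varepsilon\le\varepsilon(A)$, then*
$$\mathbb P\Big(w\big((1-\varepsilon)\circ(\mu+\beta_\varepsilon)\big)\le8A\Big)\ge\frac12.$$
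*In particular, $w((1-\varepsilon)\circ\mu)\le8A$.*

*Proof.* Choose $x\ge1$ with $Q(x/2)\ge16A$, and put $\varepsilon(A)=1/(8x)$. Take a rule $\tau$ with risk at most $2A$ for the initial configuration $\mu$. Then
$$\mathbb P(\tau\le\varepsilon)\le\varepsilon x+2A/Q(x/2)\le1/4.$$
By (F1) and Markov's inequality, the probability that $\tau>\varepsilon$ and the continuation value at time $\varepsilon$ exceeds $8A$ is at most $1/4$. ∎

**Choice of constants.** The loss $q(2\,\cdot)$ satisfies (C). By Theorem 2 there is a rule $\sigma$ with $\mathbb E\,q(2R_\sigma)<\infty$, and so $\mathbb E\,q(R_\sigma+j)<\infty$ for every $j$. Choose, in order:

- $C=1+\mathbb E\,q(R_\sigma+k+1)$;
- $y$ with $Q(y/4)\ge8C+1$;
- $A=Q(y)+1$ and $\eta=\varepsilon(A)$;
- $b>2K(y)$ with $Q(b/4)\ge64A+1$;
- $m$ with $e^{-4b}q(m)>A$.

Every configuration of $k+1$ points has $w\le C$. Let $\mu_0=\delta_y+k\delta_b$.

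The function $L\mapsto w(\mu_0+m\delta_L)$ is nonincreasing. It exceeds $A$ at $L=4b$, since with probability $e^{-4b}$ no atom lies below $4b$. It is at most $C\le A$ for large $L$, by dominated convergence applied to $\sigma$. So there is $L\ge4b$ with
$$w(\mu_0+m\delta_L)\le A<w(\mu_0+m\delta_{(1-\eta/2)L}). \tag{15}$$

Put $\mu_1=\mu_0+m\delta_L$. By Lemma 7, $w((1-\eta)\circ\mu_1)\le8A$.

Let $\varepsilon=\min(\varepsilon(C),\varepsilon(8A))$, $A_0=8C$ and $A_1=64A$. Let $\beta'$ be the restriction of $\beta_\varepsilon$ to $(L,\infty)$. By Lemma 7 and monotonicity, each event
$$B_i=\Big\{w\Big((1-\varepsilon)\circ\big((1-\eta)\circ\mu_i+\beta'\big)\Big)\le A_i\Big\},\qquad i=0,1,$$
has probability at least $1/2$.

**Two histories with the same view.** Let $E_i$ be the event that $B_i$ holds and that the atoms in $[0,\varepsilon]\times(0,L]$ are exactly:

- $k$ atoms in $(0,\varepsilon/2)\times((1-\eta)b,\,b)$;
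- $im$ atoms in $(0,\varepsilon/2)\times((1-\eta)L,\,(1-\eta/2)L)$;
- one *test atom* in $(\varepsilon/2,\varepsilon)\times((1-\eta)y,\,y)$.

By independence, both events have positive probability. On each of them, the view at the test atom consists of that atom and the $k$ atoms of the first group. So this view has the same conditional law given $E_0$ as given $E_1$.

Call it a *mistake* to accept an atom when continuing is cheaper by at least $1$. Also call it a mistake to reject an atom of value at most $y$ when accepting is cheaper by at least $1$.

On $E_i$ the continuation value is at most $A_i$ throughout $[0,\varepsilon]$. Consequently:

1. On either event, accepting an atom before the test atom is a mistake. Its value is at least $b/2$, so it costs at least $Q(b/4)\ge64A+1$.
2. On $E_0$, accepting the test atom is a mistake, since it costs at least $Q(y/4)\ge A_0+1$.
3. On $E_1$, rejecting the test atom is a mistake. Accepting costs at most $Q(y)=A-1$, while continuing costs more than $A$, by (15).

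Take $\tau\in\mathcal W(K,k)$. Let $p$ be the common conditional probability that the view at the test atom lies in the acceptance set of $\tau$. Then $\tau$ makes a mistake with probability at least
$$p\,\mathbb P(E_0)+(1-p)\,\mathbb P(E_1)\ge\rho:=\min\{\mathbb P(E_0),\mathbb P(E_1)\}>0.$$

Only finitely many atoms have value at most $y$, so the time of the first mistake is a well-defined stopping time. Reverse the decision at that time, continuing nearly optimally if the new decision is to reject. By (F1), this shows that
$$\mathbb E\,q(R_\tau)\ge V(\mathcal F)+\rho.$$
The constant $\rho$ does not depend on $\tau$, and $V(\mathcal F)<\infty$ by Theorem 2. This proves Theorem 3. ∎
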